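\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of the degree gap for tame automorphisms\\ of an affine quadric threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang proved that the degrees of the iterates of a tame automorphism of the quadric $xt-yz=1$ are bounded, grow linearly, or grow at least like $(4/3)^n$. We give a short, self-contained proof, which replaces $4/3$ by $\sqrt2$, and by the optimal value $2$ on the special tame group. It is a ping-pong argument with the ordinary degree, and it uses neither the $\mathrm{CAT}(0)$ square complex nor the existence of elementary reductions. We also correct the normal form in the case of linear growth.
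\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $f$ be a birational self-map of a variety over $k$. A basic invariant of $f$ is the growth of the sequence $\deg(f^n)$, and in particular the dynamical degree $\lambda_1(f)=\lim\deg(f^n)^{1/n}$. For polynomial automorphisms of the plane, Friedland and Milnor \cite{FM89} read this growth on a cyclically reduced word. For birational maps of surfaces, the possible growth rates are known \cite{DF01}, and dynamical degrees do not accumulate at $1$ \cite{BC16}. In dimension three our knowledge is partial, even for automorphisms of affine space (see \cite{DF21,BvS22}). One large group for which a gap has been established, by Dang \cite{Dan24}, is the tame group of the quadric
\[
\Q=\{xt-yz=1\}\subset\mathbb A^4 .
\]

This group $G=\mathrm{Tame}(\Q)$ was introduced by Lamy and V\'en\'ereau \cite{LV13}. It is generated by the orthogonal group $\mathrm O_4$ of $xt-yz$ and by
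\[
E=\{(x,\ y,\ z+xP(x,y),\ t+yP(x,y))\mid P\in k[x,y]\}.
\]
The special tame group $G^+$ is the subgroup of index two generated by $\mathrm{SO}_4$ and the conjugates of $E$. The degree of an automorphism is the least $D$ such that it can be given by polynomials of degree at most $D$. (The intersection number used in \cite{Dan24} equals $2D$.) The last component of an automorphism is determined by the other three, and we often write $*$ for it. Conjugacy is meant in $G$.

\begin{thmi}\label{main}
Every $f\in G$ satisfies one of the following, where $\eta>0$ depends only on $f$.
\begin{enumerate}
\item[(i)] The sequences $\deg(f^n)$ and $\deg(f^{-n})$ are bounded, and $f^2$ is conjugate to
\begin{equation}\label{tri}
(\alpha x,\ \beta y+xR(x),\ \beta^{-1}z+xP(x,y),\ *)
\end{equation}
for some $\alpha,\beta\in k^*$, $R\in k[x]$ and $P\in k[x,y]$.
\item[(ii)] One has $\eta n\le\deg(f^{\pm n})\le n/\eta$ for all $n\ge1$, and $f$ is conjugate to a composition of automorphisms of the form
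\begin{equation}\label{lin}
\big(\alpha x,\ \beta^{-1}(z+xR(x)),\ \beta(y+xP(x)z),\ *\big)
\end{equation}
with $\alpha,\beta\in k^*$, $R\in k[x]$ and $P\in k[x]\setminus\{0\}$.
\item[(iii)] One has $\deg(f^{\pm n})\ge\eta\,(\sqrt2)^n$ for all $n\ge1$, and even $\deg(f^{\pm n})\ge\eta\,2^n$ if $f\in G^+$.
\end{enumerate}
\end{thmi}

This is \cite[Theorem 1]{Dan24}, with $\sqrt2$ in place of $4/3$ and with one correction. In the 2018 arXiv version of that paper, the normal form in (ii) is a single map \eqref{lin} with $P$ non-constant. Example \ref{exlin} shows that compositions and constant $P$ must both be allowed.

\begin{cori}
The dynamical degrees of the elements of $G$ lie in $\{1\}\cup[\sqrt2,+\infty[$. Those of the elements of $G^+$ lie in $\{1\}\cup[2,+\infty[$.
\end{cori}

The value $2$ is attained in $G^+$. The golden ratio is attained in $G$ (Example \ref{exgold}), so these numbers are not always integers, contrary to a conjecture made in the same version of \cite{Dan24}.

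\begin{cori}
If $f\in G$ and $\lambda_1(f)=1$, then the sequences $\deg(f^{\pm n})$ are bounded or grow linearly, and $f$ permutes the fibres of a non-constant regular function.
\end{cori}

Indeed, in cases (i) and (ii) some non-constant $u$ satisfies $u\circ f^2\in k^*u$, and one takes the function $u\cdot(u\circ f)$.

\medskip

Dang's proof, the only earlier one that we know, takes place in the square complex of Bisi, Furter and Lamy \cite{BFL14}. It uses that this complex is $\mathrm{CAT}(0)$ and Gromov-hyperbolic, which rests on the reduction theorem of \cite{LV13}. It then follows a family of auxiliary valuations along geodesics, with a separate analysis for each relative position of two consecutive squares.

We argue instead as one does in the plane. View an automorphism as a $2\times2$ matrix of functions, and let $\gamma=(y,-x,t,-z)$ be the exchange of columns. We define two subgroups $C\subset A$ by explicit generators, and call \emph{block} an element $\gamma g$ with $g\in A\setminus C$. By shortening words, we conjugate any element of $G^+$ either to a product of blocks, or to a product of triangular maps preserving the fibration given by $x$. The second case is a direct computation. The first is settled by the next result.

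\begin{thmi}\label{blocks}
A product of $n$ blocks has degree at least $2^{n-1}$.
\end{thmi}

To prove it, we attach two numbers to an automorphism. The first, $w$, is the difference between the degrees of its two columns. The second, $m$, is the least degree that row operations can produce in its first column. We show that as soon as $w\ge0$, each block at least doubles
\[
\kappa=\min(m,\ m/2+w).
\]

Several ingredients come from earlier work, although we reprove all that we use. The parachute inequality is due to Shestakov and Umirbaev \cite{SU04}; see also \cite{Kur08,Ven11}. We follow its proof for the quadric in \cite[\S3]{LV13}, with one change that gains the term $w$. The invariance of the difference of degrees under row operations, and the removal of resonances by subtracting a polynomial in one entry, are used in \cite{LV13} and \cite{Dan24}. Our subgroups are modelled on stabilizers of vertices and hyperplanes in the square complex, and their nesting reflects the amalgamated products of \cite[\S4]{BFL14}. The new points are the doubling of $\kappa$ and the observation that no structure theorem for $G$ is then needed.

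\subsection*{Structure of the paper}

Section \ref{s1} introduces the subgroups and the reduced words. Section \ref{s2} treats words that preserve the fibration given by $x$. The parachute inequality is proved in \S\ref{s3}, and Theorems \ref{blocks} and \ref{main} in \S\ref{s4}. The examples of \S\ref{s5} are not used in the proofs.

\section{General facts on the tame group}\label{s1}

We write an automorphism as $F=(a,b,c,d)=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, with $ad-bc=1$ in $k[\Q]$. Products are compositions. Thus $gF$ is obtained by substituting $a,b,c,d$ for $x,y,z,t$ in $g$, and $E$ acts on $F$ by row operations.

\subsection{Degree and pseudo-Jacobian}

For $u\in k[\Q]$, let $|u|$ be the least degree of a polynomial representing $u$, with $|0|=-\infty$. The associated graded ring is the domain $k[x,y,z,t]/(xt-yz)$, and $\bar u$ denotes the leading form of $u$ in it. Hence $|uv|=|u|+|v|$ and $|u+v|\le\max(|u|,|v|)$. On $k[x,y,z]$, this is the usual degree. For an automorphism $F$ we have $\deg F=\max(|a|,|b|,|c|,|d|)$. Since its entries are non-constant,
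\begin{equation}\label{det}
|a|+|d|=|b|+|c|.
\end{equation}
As $\deg(fg)\le\deg f\deg g$, conjugating $f$ changes $\deg(f^n)$ by a bounded factor.

Let $j(u,v,h)\in k[\Q]$ be the Jacobian determinant of $(u,v,h,xt-yz)$, computed on any representatives of $u,v,h\in k[\Q]$. It is alternating, it is a derivation in each argument, and
\begin{equation}\label{jac}
|j(u,v,h)|\le|u|+|v|+|h|-2.
\end{equation}
We have $j(x,y,z)=x$. The generators of $G$ extend to automorphisms of $\mathbb A^4$ preserving $xt-yz$, with Jacobian $1$ on $E$ and $\mathrm{SO}_4$, and $-1$ on $\mathrm O_4\setminus\mathrm{SO}_4$. By the chain rule,
\begin{equation}\label{sign}
j(a,b,c)=\pm a\qquad\text{for }(a,b,c,d)\in G,
\end{equation}
and the sign is a character of $G$ with kernel $G^+$.

\subsection{Some subgroups}

Let $\tau=(x,z,y,t)$ be the transposition. \emph{A prime denotes conjugation by $\tau$.} Let $L$ be the group of left multiplications by matrices of $\mathrm{SL}_2(k)$, so that $L'$ is the group of right multiplications. Recall that $\mathrm{SO}_4=LL'$ and $\mathrm O_4=LL'\cup LL'\tau$. Thus $G^+=\langle E,E',L,L'\rangle$. The group $L'$ commutes with $L$ and normalizes $E$. The exchanges of columns and of rows are
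\[
\gamma=(y,-x,t,-z)\in L',\qquad\rho=\gamma'=(z,t,-x,-y)\in L .
\]

The maps \eqref{tri} form a group $T$, in which $E$ is normal. We single out three subgroups:
\[
K=\{R\in k\},\qquad T_0=\{P\in k[x]\},\qquad B=\{R\in k,\ P\in k\}.
\]
The elements of $B$ are the maps $X\mapsto M_1XM_2$, where $M_1,M_2\in\mathrm{SL}_2(k)$ are respectively lower and upper triangular. We have $K=EB=BE$, $B'=B$ and $T_0'=T_0$. Moreover $T=ET_0=T_0E$ and $T_0\subset EK'$, so that
\begin{equation}\label{TtT}
T\tau T=ET_0\tau E\subset K\tau K .
\end{equation}
Finally, set
\[
S=\langle K,K'\rangle,\qquad\widehat S=S\cup S\tau=\langle T,\tau\rangle,\qquad C=\langle K,\rho\rangle,\qquad A=\langle S,\rho\rangle .
\]
The elements of $\widehat S$ multiply $x$ by a constant, and $\widehat S\cap G^+=S$. Since $L$ is generated by $B\cap L$ and $\rho$, it is contained in $C$. It follows that $G^+=\langle A,\gamma\rangle$. Note also that $A'=\langle S,\gamma\rangle$.

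\begin{lem}\label{bruhat}
Let $H_0=K$ or $C$. Then $H_0\cup H_0\gamma H_0$ is a group, and each of its elements is conjugate to an element of $H_0$.
\end{lem}

\begin{proof}
We have $H_0=N(B\cap L')$, where $N=E(B\cap L)$ or $N=\langle E,L\rangle$ respectively. In both cases $L'$ normalizes $N$. The Bruhat decomposition of $L'\simeq\mathrm{SL}_2(k)$ gives $H_0\cup H_0\gamma H_0=NL'$. Every element of $L'$ is conjugate in $L'$ to an element of $B\cap L'$, whence the second assertion.
\end{proof}

\subsection{Reduced words}

The following standard lemma holds in any group. It makes no uniqueness claim.

\begin{lem}\label{words}
Let $H_0\subset H$ be subgroups and let $\sigma$ be an element such that $H_1=H_0\cup H_0\sigma H_0$ is a group. Let $f\in\langle H,\sigma\rangle$.
\begin{enumerate}
\item[(i)] One can write $f=h_n\sigma h_{n-1}\cdots\sigma h_0$ with $n\ge0$, $h_i\in H$, and $h_i\notin H_0$ for $0<i<n$.
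\item[(ii)] The element $f$ is conjugate either to an element of $H\cup H_1$, or to $\sigma h_n\cdots\sigma h_1$ with $n\ge1$ and all $h_i\in H\setminus H_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\sigma^{-1}\in H_1$, we can write $f=h_n\sigma\cdots\sigma h_0$ with $h_i\in H$. A subword $\sigma h\sigma$ with $h\in H_0$ lies in $H_1$, so it can be rewritten with at most one $\sigma$. Taking $n$ minimal gives (i). For (ii), take $n$ minimal over the conjugacy class. If $n\ge1$, conjugate the word to the form $\sigma h_n\cdots\sigma h_1$, and suppose that some $h_i$ is in $H_0$. If $n=1$, the word lies in $H_1$. If $n\ge2$, a cyclic permutation of it can be shortened, which is impossible.
\end{proof}

We shall take for $(H,H_0,\sigma)$ the triples $(T,T_0,\tau)$, $(S,K,\gamma)$ and $(A,C,\gamma)$. They generate $\widehat S$, $A'$ and $G^+$ respectively.

\section{Degree growth of fibred automorphisms}\label{s2}

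The computation of this section is that of \cite{FM89} for H\'enon maps, with a parameter $x$.

\begin{prop}\label{fibred}
The iterates of an element of $T$ have bounded degree. Every $f\in\widehat S$ satisfies (i) or (ii) of Theorem \ref{main}, or else $\deg(f^{\pm n})\ge\eta\,2^n$ for some $\eta>0$ and all $n\ge1$.
\end{prop}

\begin{proof}
The second entry of the $n$-th iterate of \eqref{tri} is $\beta^ny+xR_n(x)$ with $\deg R_n\le\deg R$. The third is a linear combination of $z$ and of the $xP(\alpha^ix,\beta^iy+xR_i(x))$. With \eqref{det}, this proves the first assertion.

Apply Lemma \ref{words}(ii) to $(T,T_0,\tau)$. If $f$ is conjugate to an element of $T\cup T_0\tau$, then $f^2$ is conjugate to an element of $T$, and (i) holds. Otherwise we may assume that $f=h_r\cdots h_1$ with $h_i\in(T\setminus T_0)\tau$, that is,
\[
h_i=(\alpha_ix,\ \beta_iz+xR_i(x),\ \beta_i^{-1}y+xP_i(x,z),\ *),\qquad q_i:=\deg_zP_i\ge1 .
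\]
Inversion in $T$ preserves $\deg_yP$. So $f^{-1}$ is conjugate to a product of the same kind, with the $q_i$ in reverse order, and it suffices to estimate $\deg(f^n)$ for $n\ge1$.

Extend the sequence $(h_i)$ periodically. Let $b_n,c_n\in k[x,y,z]$ be the second and third entries of $h_n\cdots h_1$, and let $\ell_n$ be the leading monomial of $c_n$ for the lexicographic order with $z>y>x$. We have $b_0=y$ and $\ell_0=z$. By induction, for $n\ge1$ the leading monomial of $b_n$ is $\ell_{n-1}$, and $\ell_n=x^{e_n}\ell_{n-1}^{q_n}$ with $e_n\ge1$. Hence $|c_n|\ge\max(n,q_1\cdots q_n)$. If some $q_i\ge2$, then $\deg(f^n)\ge2^n$.

Suppose that all $q_i=1$. Then $\max(|b_n|,|c_n|)$ increases by a bounded amount at each step, so the growth is linear by \eqref{det}. Put $u_i=(x,y+\beta_ixP_i(x,0),z,*)$. Then $u_1fu_1^{-1}$ is the product of the maps $u_{i+1}h_iu_i^{-1}$, each of which has the form \eqref{lin}. Thus (ii) holds.
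\end{proof}

\section{Valuative estimates}\label{s3}

We first define $\kappa$. We then show that it bounds from below the degree of every non-constant polynomial in the entries of the first column. The only valuation involved is $-|\cdot|$.

\subsection{Three functions on the tame group}

For $F=(a,b,c,d)\in G$, set
\[
w(F)=|a|-\min_{\lambda\in k}|b+\lambda a|,\qquad m(F)=\min_{g\in C}|x\circ gF|,\qquad\kappa(F)=\min\Big(m(F),\ \frac{m(F)}2+w(F)\Big).
\]
For instance $w(\Id)=0$, $m(\Id)=1$ and $\kappa(\Id)=1/2$. Note that $w(F)\ge0$ if and only if $|b|\le|a|$.

\begin{lem}\label{basic}
Let $F=(a,b,c,d)\in G$.
\begin{enumerate}
\item[(i)] The functions $w,m,\kappa$ are constant on $CF$, and $w(F)<\kappa(F)\le|a|$.
\item[(ii)] If $w(F)<0$, then $w(\gamma F)=-w(F)=|b|-|a|$ and $m(\gamma F)=m(F)+w(\gamma F)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The function $w$ is clearly invariant under $K$. It is invariant under $\rho$ by \eqref{det}, applied to $(a,b+\lambda a,c,d+\lambda c)$. So $w$, $m$ and $\kappa$ are constant on $CF$. The inequality $w(F)<|a|$, applied throughout $CF$, gives $w(F)<m(F)$. Hence $w(F)<\kappa(F)\le m(F)\le|a|$.

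(ii) Here $|b|>|a|$ and $\gamma F=(b,-a,d,-c)$, whence the first formula. The group $N=\langle E,L\rangle$ is normalized by $\gamma$, and $C=(B\cap L')N$, so $m$ may be computed with $N$ in place of $C$. For $g\in N$, the first formula applied to $gF$ gives $|x\circ\gamma gF|=|x\circ gF|-w(F)$. Take the minimum over $g$.
\end{proof}

\subsection{The parachute inequality}

Given $a\in k[\Q]$, put
\[
|u|_a=\min\{|u+v|\ :\ v\in ak[a]\}.
\]
Then $|u_1+u_2|_a\le\max(|u_1|_a,|u_2|_a)$, with equality when $|u_1|_a\ne|u_2|_a$.

\begin{prop}\label{para}
Let $F=(a,b,c,d)\in G$ satisfy $|a|\le|c|=|c|_a$, and let $u\in k[a,c]\setminus k[a]$. Then
\[
|u|\ge|c|\qquad\text{or}\qquad|u|>\max\big(|c|-|a|,\ |a|/2\big)+\max\big(0,w(F)\big).
\]
\end{prop}

\begin{proof}
Choose $h\ne0$ in $k[\Q]$ maximizing $\delta=|j(a,c,h)|-|h|+2$, which is possible by \eqref{jac}. Comparing with $b+\lambda a$ and using \eqref{sign}, we get $\delta\ge w(F)+2$. In particular the derivation $j(a,c,\cdot)$ is non-zero, so it does not kill all of $x,y,z,t$, and $\delta\ge1$. Thus $\delta>\max(0,w(F))$.

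For every $P\in k[U,V]$ we have $j(a,P(a,c),h)=\partial_VP(a,c)\,j(a,c,h)$. By \eqref{jac},
\begin{equation}\label{step}
|P(a,c)|\ge|\partial_VP(a,c)|+\delta-|a| .
\end{equation}

Now write $u=P(a,c)$, and give $U,V$ the weights $|a|,|c|$. Let $D\ge|c|$ be the weighted degree of $P$, and let $P^+$ be its part of weight $D$. Write $|c|/|a|=p/q$ in lowest terms. Then $P^+$ is the product of a monomial and of binomials $V^q-\lambda U^p$ with $\lambda\in k^*$. Let $\mu$ be the number of these binomials that vanish at $(\bar a,\bar c)$, counted with multiplicity. Then $D\ge\mu q|c|$, and $\bar c$ is a root of $P^+(\bar a,V)$ of multiplicity exactly $\mu$. So $\partial_V^\mu P^+(\bar a,\bar c)\ne0$, which gives
\[
|\partial_V^\mu P(a,c)|=D-\mu|c| .
\]
If $\mu=0$, this says that $|u|=D\ge|c|$. Suppose that $\mu\ge1$. Applying \eqref{step} $\mu$ times, we obtain
\[
|u|\ge\mu\big((q-1)|c|-|a|+\delta\big).
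\]
If $q$ were $1$, we would have $|c-\lambda a^p|<|c|$ for some $\lambda$, contrary to $|c|=|c|_a$. So $q\ge2$ and $p\ge q+1$. Hence $(q-1)|c|\ge|c|$ and $(q-1)|c|\ge(q-1/q)|a|\ge\frac32|a|$. The second alternative follows.
\end{proof}

Part (i) below is essentially the lower bound of \cite[\S3]{LV13}. Part (ii) explains the definition of $\kappa$.

\begin{cor}\label{cpara}
Let $F=(a,b,c,d)\in G$.
\begin{enumerate}
\item[(i)] If $u\in k[a,c]\setminus k[a]$, then $|au|_a>|c|_a$.
\item[(ii)] If $u\in k[a,c]\setminus k$, then $|u|\ge\kappa(F)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Acting by $E$, we may assume that $|c|=|c|_a$. Then $|au|>|c|$: this is trivial if $|c|<|a|$, and follows from Proposition \ref{para} otherwise. The same holds for $u+v$, for every $v\in k[a]$.

(ii) Among the elements of $CF$ whose first column generates the algebra $k[a,c]$, choose one for which the sum of the degrees in that column is least, and call it $F$ again. Applying $\rho$ if necessary, we have $m(F)\le|a|\le|c|$. Minimality gives $|c|=|c|_a$. If $u\in k[a]$, then $|u|\ge|a|\ge m(F)$. Otherwise Proposition \ref{para} gives $|u|\ge m(F)$ or $|u|>m(F)/2+w(F)$.
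\end{proof}

\section{Proof of Theorem \ref{blocks} and Theorem \ref{main}}\label{s4}

We play ping-pong between the sets $\{w\ge0\}$ and $\{w<0\}$. By Lemma \ref{basic}, $\gamma$ sends the second into the first. We show that $A\setminus C$ sends the first into the second, in a quantitative way, starting with an analogous statement for $\widehat S$.

\subsection{Degree estimates for the group $\widehat S$}

Put $Z=K\cup K\tau K$. Since $K\tau K$ does not meet $G^+$, we have $Z\cap S=K$ and $Z\cap S\tau=K\tau K$.

\begin{lem}\label{lemS}
If $s\in\widehat S\setminus Z$ and $w(F)\ge0$, then $w(sF)\le-\kappa(F)$.
\end{lem}

\begin{proof}
Let $F=(a,b,c,d)$, so that $|b|\le|a|$. By Lemma \ref{words}(i), $s=h_n\tau\cdots\tau h_0$ with $h_i\in T$, and $h_i\notin T_0$ for $0<i<n$. If $n=0$, then $s$ has the form \eqref{tri} with $R$ non-constant. The second entry of $sF$ then has degree at least $2|a|$, so $w(sF)\le-|a|\le-\kappa(F)$. The case $n=1$ is excluded by \eqref{TtT}.

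Assume that $n\ge2$. Let $b_i,c_i$ be the second and third entries of $F_i=h_i\tau\cdots\tau h_0F$. Its first entry is a constant multiple of $a$. Write $u\equiv v$ when $u\in k^*v+ak[a]$; this implies $|u|_a=|v|_a$. From \eqref{tri} we read that $b_0\equiv b$, that $b_i\equiv c_{i-1}$ for $i\ge1$, and that
\[
b_{i+1}\equiv b_{i-1}+au_i\quad\text{with}\quad u_i\in k[a,c_{i-1}]\setminus k[a]\qquad(0<i<n).
\]
Corollary \ref{cpara}(i), applied to $F_{i-1}$, gives $|au_i|_a>|b_i|_a$.

The first column of $F_0=h_0F$ does not involve the polynomial $R$ of $h_0$, so it is also the first column of an element of $KF$. Corollary \ref{cpara}(ii), applied to that element and to the functions in $u_1+k[a]$, gives
\[
|au_1|_a\ge|a|+\kappa(F)>|b_0|_a .
\]
Hence $|b_2|_a=|au_1|_a>|b_1|_a$. For $2\le i<n$, the inequality $|b_i|_a>|b_{i-1}|_a$ implies in turn $|b_{i+1}|_a=|au_i|_a>|b_i|_a$. Therefore $|b_n|_a\ge|b_2|_a\ge|a|+\kappa(F)$, and $w(sF)\le|a|-|b_n|_a\le-\kappa(F)$.
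\end{proof}

Taking $F=\Id$, we see that $w<0$ on $S\setminus K$. As $w=0$ on $C$, it follows that
\begin{equation}\label{SK}
S\setminus K\subset A\setminus C .
\end{equation}

\subsection{Degree estimates for the group $A$}

\begin{lem}\label{lemA}
Let $g\in A$.
\begin{enumerate}
\item[(i)] One can write $g=sh$ with $s\in\widehat S$, in such a way that $w(hF)\ge0$ and $|x\circ hF|\ge m(F)$ whenever $w(F)\ge0$.
\item[(ii)] If $g\notin C$ and $w(F)\ge0$, then $w(gF)\le-\kappa(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $g=s_r\rho s_{r-1}\cdots\rho s_0e$ with $s_i\in S$, $e\in C$ and $r$ minimal. Assertion (ii) depends only on the coset $Cg$, so in proving it we also take $r$ minimal over this coset. If $r=0$, then (i) holds with $h=e$, and (ii) is Lemma \ref{lemS} applied to $s_0$ and $eF$.

Assume that $r\ge1$. Since $\rho=\tau\gamma\tau$, we have
\[
g=\sigma_r\gamma\sigma_{r-1}\cdots\gamma\sigma_0e,\qquad\sigma_0=\tau s_0,\qquad\sigma_i=s_i'\quad(0<i<r),\qquad\sigma_r=s_r\tau .
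\]
We claim that $\sigma_0,\dots,\sigma_{r-1}\notin Z$, and that $\sigma_r\notin Z$ in the situation of (ii). Indeed, $\rho$ normalizes $E'$, so each of the following would allow us to lower $r$.
\begin{itemize}
\item If $\sigma_0\in Z$, then $s_0\in K'K=E'K$, and $\rho s_0\in E'\rho K\subset SC$.
\item If $\sigma_i\in Z$ with $0<i<r$, then $s_i\in K'$, and $\rho s_i\rho\in K'\cup K'\rho K'$ by Lemma \ref{bruhat}.
\item If $\sigma_r\in Z$, then $s_r\in KK'=KE'$, and $s_r\rho\in K\rho E'\subset CS$.
\end{itemize}
Let $w(F)\ge0$. Put $F_0=eF$ and $F_{i+1}=\gamma\sigma_iF_i$ for $0\le i<r$. By Lemmas \ref{lemS} and \ref{basic} and induction,
\[
w(F_{i+1})\ge\kappa(F_i)>w(F_i)\ge0\qquad\text{and}\qquad|x\circ F_{i+1}|>|x\circ F_i|\ge m(F).
\]
This proves (i), with $s=\sigma_r$ and $hF=F_r$. For (ii), apply Lemma \ref{lemS} once more:
\[
w(gF)=w(\sigma_rF_r)\le-\kappa(F_r)<-w(F_r)\le-w(F_1)\le-\kappa(F).\qedhere
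\]
\end{proof}

\subsection{Proof of Theorem \ref{blocks}}

Let $\gamma g$ be a block, so that $g\in A\setminus C$, and let $w(F)\ge0$. Lemma \ref{lemA}(i), applied to every element of $Cg$, shows that $m(gF)\ge m(F)$. By Lemmas \ref{lemA}(ii) and \ref{basic}(ii),
\[
w(\gamma gF)\ge\kappa(F),\qquad m(\gamma gF)=m(gF)+w(\gamma gF)\ge2\kappa(F).
\]
Both terms in the definition of $\kappa(\gamma gF)$ are therefore at least $2\kappa(F)$. We have proved:
\begin{equation}\label{double}
w(F)\ge0\quad\Longrightarrow\quad w(\gamma gF)>0\ \text{ and }\ \kappa(\gamma gF)\ge2\kappa(F).
\end{equation}
Starting from $F=\Id$, we find that a product $f$ of $n$ blocks satisfies $\deg f\ge\kappa(f)\ge2^{n-1}$.\qed

\subsection{Proof of Theorem \ref{main}}

Since $\gamma^2=-\Id\in C$, the element $\gamma^{-1}g$ is also a block when $g\in A\setminus C$. In particular, the inverse of a product of blocks is conjugate to a product of blocks. The next lemma serves only to obtain the normal form in (ii) for $f$ rather than for $f^2$.

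\begin{lem}\label{conj}
Let $g\in S$ be conjugate to no element of $K$. If $f\in G$ and $fgf^{-1}\in S$, then $f\in\widehat S$.
\end{lem}

\begin{proof}
Suppose not. Replacing $f$ by $\tau f$ if necessary, we have $f\in G^+\setminus S$. We may assume that
\[
f=g_n\gamma g_{n-1}\cdots\gamma g_0,\qquad n\ge1,\qquad g_i\in A,\qquad g_1,\dots,g_{n-1}\notin C .
\]
If $f\notin A$, this is Lemma \ref{words}(i). If $f\in A$, replace $f,g$ by $f',g'$, and use the triple $(S,K,\gamma)$ together with \eqref{SK}.

Let us show that $u=g_0gg_0^{-1}\in A$ is not in $C$. Write $g_0^{-1}=sh$ as in Lemma \ref{lemA}(i). Then $hu=(s^{-1}gs)h$, where $w(h)\ge0$ and $s^{-1}gs\in S\setminus K$. So $w(hu)<0$ by Lemma \ref{lemS}. As $h$ maps $\{w\ge0\}$ into itself, we get $w(u)<0$, and $u\notin C$.

It follows that
\[
g_n^{-1}(fgf^{-1})g_n\,u=(\gamma g_{n-1})\cdots(\gamma g_1)(\gamma u)(\gamma^{-1}g_1^{-1})\cdots(\gamma^{-1}g_{n-1}^{-1})(\gamma^{-1}u)
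\]
is a product of blocks, so $w$ is positive at this element by \eqref{double}. But the left side lies in $A$, and $w\le0$ on $A$ by Lemmas \ref{basic}(i) and \ref{lemA}(ii) with $F=\Id$. This is a contradiction.
\end{proof}

Now let $f\in G$. Put $g=f$ if $f\in G^+$, and $g=f^2$ otherwise. By Lemmas \ref{words}(ii) and \ref{bruhat} for the triple $(A,C,\gamma)$, the element $g$ is conjugate to a product of blocks or to an element of $A$. In the second case, conjugate it by $\tau$ into $A'$ and use the same lemmas for $(S,K,\gamma)$. In view of \eqref{SK}, after conjugating $f$ we may assume that $g$ is a product of blocks or lies in $S$.

Suppose that $g$ is a product of blocks. Theorem \ref{blocks} gives $\deg(g^{\pm n})\ge\eta\,2^n$ for some $\eta>0$. Hence (iii) holds; when $g=f^2$, the odd powers are handled by $\deg(f^{n+1})\le\deg f\cdot\deg(f^n)$, which is valid for all $n\in\mathbb Z$.

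Suppose that $g\in S$. If $g$ is conjugate to an element of $K\subset T$, then so is $f^2$, and (i) holds by the first assertion of Proposition \ref{fibred}. Otherwise, since $f$ commutes with $g$, Lemma \ref{conj} shows that $f\in\widehat S$. The second assertion of Proposition \ref{fibred} completes the proof.\qed

\section{Examples}\label{s5}

\begin{ex}\label{exgold}
The automorphism $(z+x^2,\,t+xy,\,-x,\,-y)\in\rho E$ belongs to $G^+$. It is quadratic, and the first entry of its $n$-th iterate has degree $2^n$. So the constant $2$ is optimal for $G^+$.

Next consider $f=(y,\,t+xy,\,-x,\,-z-x^2)\in\mathrm O_4E$, an analogue of the well-known automorphism $(y,z+xy,x)$ of $\mathbb A^3$. Suppose that $f^n=(a,b,c,d)$ satisfies $|c|\le|a|\le|b|$, as it does for $n=0$. Then $|d|\le|b|$ by \eqref{det}, so the first three entries of $f^{n+1}=(b,d+ab,-a,*)$ have degrees $|b|$, $|a|+|b|$ and $|a|$. By induction, $\deg(f^n)$ is the Fibonacci sequence $1,2,3,5,\dots$, and $\lambda_1(f)=(1+\sqrt5)/2$. The best constant for $G$ thus lies between $\sqrt2$ and the golden ratio.
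\end{ex}

\begin{ex}\label{exlin}
Let $f$ be the square of $(x,\,z,\,y+xz,\,t+z^2)$. Its degrees grow linearly, by the proof of Proposition \ref{fibred}. It lies in the normal subgroup $G^+$, so it is not conjugate to a single map \eqref{lin}.

It is not even birationally conjugate to one. Over $k(x)$, the map $f$ is linear in $(y,z)$, with determinant $1$ and trace $x^2+2$. Its eigenvalues $\theta^{\pm1}$ are therefore transcendental over $k$. If a non-zero rational function satisfies $\varphi\circ f=\lambda\varphi$ with $\lambda\in k$, then diagonalizing $f$ shows that $\lambda$ is a power of $\theta$, so $\lambda=1$. On the other hand, a map \eqref{lin} always has such an eigenfunction with $\lambda\ne1$. If $\alpha\ne1$, take $x$. If $\alpha=1$, the map is affine over $k(x)$, and its linear part $M$ satisfies $\det M=-1$ and $\det(M-I)\ne0$. In coordinates $v$ centred at its fixed point, $\det(v,Mv)$ is an eigenfunction with $\lambda=-1$.

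Finally, suppose that $f$ is conjugate in $G$ to a product $g$ of $r$ maps \eqref{lin}, with polynomials $P_1,\dots,P_r$. Then $r$ is even, and the conjugating element lies in $\widehat S$ by Lemma \ref{conj}. So $g$ fixes $x$, and the trace of its differential at its fixed point over $k(x)$ has degree $2$ in $x$, as for $f$. This degree equals $\sum_i(1+\deg P_i)$. Hence $r=2$ and both $P_i$ are constant.
\end{ex}

\end{document}
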